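\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\hfred}{HF_{\rm red}}
\newcommand{\spinc}{\ensuremath{\mathrm{spin}^c}}

\begin{document}

\title[Characterizing slopes for torus knots]{A short proof of McCoy's theorem on characterizing slopes for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy proved that a torus knot has only finitely many non-integer slopes that are not characterizing, and he identified these slopes outside an explicit finite set. We give a shorter proof of his theorem, with the same bounds. The main step is to show that, for $p$ large, two descriptions of a 3-manifold as $p/q$-surgery label its \spinc-structures in the same way, up to conjugation. We do this by following two \spinc-structures whose $d$-invariants are nearly minimal.
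\end{abstract}
\maketitle

\section{Introduction}
A slope $p/q$ is called \emph{characterizing} for a knot $K\subseteq S^3$ if no other knot $K'$ satisfies $S^3_{p/q}(K')\cong S^3_{p/q}(K)$.\footnote{The symbol $\cong$ between manifolds means orientation-preserving homeomorphism. Slopes are written in lowest terms with $q>0$.} All slopes are characterizing for the unknot \cite{KMOS}, and for the trefoils and the figure-eight knot \cite{OStrefoil}. Ni and Zhang began the study of general torus knots \cite{NZ}, and McCoy went on to settle all but finitely many of the non-integer slopes of each torus knot. The purpose of this paper is to give a simpler proof of his result.

\begin{thm}[McCoy {\cite[Theorem~1.1]{McCoy}}]\label{thm:main}
Let $s>r>1$ be coprime, and let $p/q$ be a slope with $q\geq 2$ for which one of the following holds:
\begin{enumerate}[(i)]
\item $p\leq \min\{-\frac{43}{4}(rs-r-s),\,-32q\}$;
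\item $p\geq \max\{\frac{43}{4}(rs-r-s),\,32q+2q(r-1)(s-1)\}$;
\item $q\geq 9$.
\end{enumerate}
If $S^3_{p/q}(K)\cong S^3_{p/q}(T_{r,s})$, then either $K=T_{r,s}$, or $K$ is a cable of a torus knot and
\begin{equation}\label{eq:exception}
q=\lfloor s/r\rfloor,\qquad p=\frac{r^2q^4-1}{q^2-1},\qquad s=\frac{rq^3\pm1}{q^2-1},\qquad r>q.
\end{equation}
\end{thm}

Other work has since enlarged the positive range. McCoy used Donaldson's theorem and changemaker lattices to control the genus of $K$ when $p/q\geq 4g(T_{r,s})+4$ \cite{McCoySharp}, and Ni combined this with essential laminations to show that all such slopes are characterizing \cite{Ni}. Those results do not cover (i) or (iii), and we do not use them. Extensions to other knots can be found in \cite{McCoyHyp,McCoyHFK}.

As in \cite{NZ,McCoy}, the difficulty is to bound the genus of $K$, after which hyperbolic geometry leaves only torus knots and their cables. We use the following bound. An \emph{$L$-space knot} is a knot with a positive $L$-space surgery, such as $T_{r,s}$.

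\begin{thm}\label{thm:genus}
Let $K$ be an $L$-space knot of genus $g\geq1$, and let $S^3_{p/q}(K')\cong S^3_{p/q}(K)$, where $q\geq 2$ and $|p|>2q^2$. If $p/q\geq 4g+7$ or $p/q<1-2g$, then $g(K')\leq g$.
\end{thm}

Each of the two surgeries labels the \spinc-structures by $\Zp$, and one has to show that the labellings agree. In \cite{McCoy} this is done by proving congruences and bounds for the $d$-invariants of lens spaces, sorting the possible relabellings into three types, and then estimating the effect of an arbitrary multiplier. We replace all of these steps by Lemma~\ref{lem:labels}, which rests on one observation. The $d$-invariants of $S^3_{p/q}(U)$ lie on $q$ vertical translates of a single parabola. Take the two labels on either side of the vertex of the lowest parabola. The relabelling cannot move either of them away from the vertex, and this is enough to determine it. The heights of the parabolas never need to be estimated.

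The rest of the proof also becomes shorter. For cables, the Euler number fixes the signs at the outset, and one factorization of $w^2-1$, where $w$ is the winding number, completes the calculation. For torus knots, no continued fractions or classification of lens spaces are needed.

\subsection*{Acknowledgements}
The division into cases, and the use of the 6-theorem and the Casson--Walker invariant, come from Ni and Zhang \cite{NZ}. The plan of first matching the labellings is McCoy's. So is the idea, used here for negative slopes, of combining indecomposability with a comparison of gradings in neighbouring \spinc-structures \cite[Lemma~2.10]{McCoy}. The integer $k$ in the proof of Proposition~\ref{prop:cable}, and the fact that it divides $w^2-1$, are taken from his proof of \cite[Proposition~1.5]{McCoy}. No result of \cite{McCoy} is assumed.

\section{Heegaard Floer homology}
This section collects standard material. We use coefficients in $\F=\Z/2\Z$. For a \spinc-structure $\mathfrak s$ on a rational homology sphere $Y$, the group $HF^+(Y,\mathfrak s)$ is a $\Q$-graded $\F[U]$-module, whose isomorphism type is unchanged by conjugating $\mathfrak s$. The image of a high power of $U$ is a \emph{tower}, that is, a copy of $\F[U,U^{-1}]/U\F[U]$. The lowest degree in the tower is $d(Y,\mathfrak s)$ \cite{OSabs}. The quotient by the tower is the finite-dimensional module $\hfred(Y,\mathfrak s)$. We always grade $\hfred(Y,\mathfrak s)$ \emph{relative to the tower}, by subtracting $d(Y,\mathfrak s)$ from all degrees. If $\hfred$ vanishes for every $\mathfrak s$, then $Y$ is an \emph{$L$-space}.

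\subsection{The knot Floer chain complex}
The complex $CFK^\infty(K)$ gives graded modules $A_k$, for $k\in\Z$, and maps $v_k,h_k\colon A_k\to B=HF^+(S^3)$ \cite{OSrat,NW}. Each $A_k$ is $HF^+$ of a large surgery on $K$ in one \spinc-structure, so it contains a tower. Write $R_k(K)$ for the quotient by this tower, again graded relative to the tower. On the tower, $v_k$ and $h_k$ act as $U^{V_k}$ and $U^{V_{-k}}$. The integers $V_k=V_k(K)$ are non-negative and non-increasing in $k$, and they satisfy $V_{-k}=V_k+k$ \cite{NW,HLZ}.

\begin{prop}\label{prop:facts}
Let $K$ be a knot of genus $g\geq 1$, with mirror $\overline K$.
\begin{enumerate}[(i)]
\item $V_k=0$ for $k\geq g$, and $2V_k\leq g-k+1$ for $0\leq k<g$.
\item Either $V_{g-1}>0$ or $R_{g-1}(K)\neq0$.
\item If $K$ is an $L$-space knot, then $R_k(K)=0$ for all $k$, and $S^3_{p/q}(K)$ is an $L$-space for all $p/q\geq 2g-1$.
\item If $K$ is an $L$-space knot, then $V_0(\overline K)=0$ and $R_k(\overline K)\cong\F[U]/(U^{V_{|k|}(K)})$. Thus $R_k(\overline K)$ is zero for $|k|\geq g$, and is non-zero and indecomposable for $|k|<g$.
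\end{enumerate}
\end{prop}

Part (i) is Rasmussen's inequality \cite[Theorem~2.3]{Ras}. Part (ii) holds because $\ker v_{g-1}\cong\widehat{HFK}(K,g)$, which is non-zero \cite{OSgenus}. For (iii), see \cite{OSrat}. Part (iv) is the calculation of large negative surgeries on an $L$-space knot, followed by reversal of orientation \cite{Gai}. Indeed, the mapping cone for such a surgery reduces to $(v_k,h_k)\colon A_k\to B\oplus B$, whose cokernel is the tower and whose kernel is $\F[U]/(U^{V_{|k|}})$.

\subsection{The mapping cone formula}
Let $p/q>0$. Ozsv\'ath and Szab\'o \cite{OSrat} label the \spinc-structures on $S^3_{p/q}(K)$ by means of an affine bijection with $\Zp$. Conjugation acts on the labels by $i\mapsto q-1-i$ \cite[Lemma~2.2]{LN}.

Fix a label $i$. At each position $n\in\Z$ with $n\equiv i \pmod p$, place a copy of $A_{\lfloor n/q\rfloor}$ and a copy of $B$. Let $D$ be the map from the sum of the $A$'s to the sum of the $B$'s which sends position $n$ to position $n$ by $v_{\lfloor n/q\rfloor}$, and to position $n+p$ by $h_{\lfloor n/q\rfloor}$. Grade the summands so that $D$ has degree $-1$. Then the restriction $D^T$ of $D$ to the towers is surjective, and
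\[HF^+(S^3_{p/q}(K),i)\cong\ker D\]
as relatively graded $\F[U]$-modules \cite{OSrat,NW,Gai}. We need one special case of the resulting formulas (cf.\ \cite{NZ,Gai}). Here $M[\sigma]$ denotes $M$ with all degrees raised by $\sigma$.

\begin{lem}\label{lem:cone}
If $p/q>0$ and $V_0(K)=0$, then
\[\hfred(S^3_{p/q}(K),i)\cong\bigoplus_{n\equiv i \ (\mathrm{mod}\ p)}R_{\lfloor n/q\rfloor}(K)[\sigma(n)]\]
as graded $\F[U]$-modules, where the shifts for $n\geq -p$ are given by
\begin{equation}\label{eq:shift}
\sigma(n)=2\sum_{j\geq1}\max\Big\{0,\Big\lfloor\frac{n-jp}{q}\Big\rfloor\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Take $0\leq i<p$. On the tower at position $n$, the map $v$ is an isomorphism if $n\geq0$, and $h$ is an isomorphism if $n<0$. An element of $\ker D^T$ is therefore determined by its component at position $i$, and that component is arbitrary. So $\ker D^T$ is the tower of $\ker D$. Since $D^T$ is surjective, $\ker D/\ker D^T$ is the sum of the modules $R_{\lfloor n/q\rfloor}(K)$.

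The shift $\sigma(n)$ is the degree of the bottom of the tower at position $n$, normalized so that $\sigma(i)=0$. The towers at positions $n$ and $n+p$ map to the same copy of $B$. For $n=i-p$ both maps are isomorphisms, so $\sigma(i-p)=0$. For $n\geq0$ the maps are $U^{\lfloor n/q\rfloor}$ and an isomorphism, so $\sigma(n+p)=\sigma(n)+2\lfloor n/q\rfloor$. This gives \eqref{eq:shift}.
\end{proof}

\subsection{The $d$-invariants of surgeries}
Let $p>q>0$, put $c=(p+q-1)/2$, and represent labels by integers $0\leq i<p$. One step of the recursion for lens spaces \cite[Proposition~4.8]{OSabs} shows that $d(p,q,i)=d(S^3_{p/q}(U),i)$ has the form
\begin{equation}\label{eq:parabola}
d(p,q,i)=\frac{(i-c)^2}{pq}+\rho(i),\qquad\text{where $\rho(i)$ depends only on $i\bmod q$.}
\end{equation}
We need no further information about $\rho$. For any knot $K$, the formula of Ni and Wu \cite[Proposition~1.6]{NW} reads
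\begin{equation}\label{eq:NW}
d(S^3_{p/q}(K),i)=d(p,q,i)-2V_{f(i)}(K),\qquad f(i)=\Big\lfloor\frac{\min\{i,2c-i\}}{q}\Big\rfloor\geq 0.
\end{equation}

\section{Proving Theorem~\ref{thm:genus}}
The next lemma is the main step. It applies to arbitrary knots.

\begin{lem}\label{lem:labels}
Let $S^3_{p/q}(K)\cong S^3_{p/q}(K')$, where $q\geq2$ and $p>2q^2$. If $V_0(K)=0$ or $p/q\geq4g(K)+7$, then the two labellings of the \spinc-structures are equal or conjugate.
\end{lem}

\begin{proof}
Let the \spinc-structure with label $i$ for $K'$ have label $\phi(i)$ for $K$. Then $\phi$ is a permutation of $\{0,\dots,p-1\}$ of the form $\phi(i)\equiv\alpha i+\beta\pmod p$. Define
\[E(i)=pq\,\big(d(p,q,i)-\min\rho\big),\qquad \Lambda=\{i : E(i)\leq q^2\}.\]
By \eqref{eq:parabola}, we have $E(i)\geq(i-c)^2$, with equality on some residue class modulo $q$. Choose $i_0$ and $i_1=i_0-q$ in that class with $i_1<c\leq i_0$. Since $p>4q$, both are labels, and both lie in $\Lambda$. By \eqref{eq:NW}, every label $i$ satisfies
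\begin{equation}\label{eq:compare}
E(\phi(i))-2pq\,V_{f(\phi(i))}(K)=E(i)-2pq\,V_{f(i)}(K')\leq E(i).
\end{equation}

We claim that
\begin{equation}\label{eq:gap}
V_{f(j)}(K)>0\quad\Longrightarrow\quad E(j)-2pq\,V_{f(j)}(K)>q^2.
\end{equation}
This is vacuous if $V_0(K)=0$. Otherwise put $g=g(K)$ and $k=f(j)$, and suppose that $V_k(K)>0$, so that $k<g$. The integer $\min\{j,2c-j\}=c-|j-c|$ is at most $kq+q-1$, so $|j-c|>\frac12(p-(2k+1)q)>0$. Squaring this and using Proposition~\ref{prop:facts}(i) gives
\[E(j)-2pq\,V_k(K)>pq\Big(\frac{p}{4q}-k-\frac12\Big)-pq(g-k+1)=pq\Big(\frac p{4q}-g-\frac32\Big)\geq\frac{pq}4>q^2,\]
which proves the claim.

For $i\in\Lambda$, \eqref{eq:compare} and \eqref{eq:gap} force $V_{f(\phi(i))}(K)=0$, and hence $E(\phi(i))\leq E(i)$. So $\phi$ permutes the finite set $\Lambda$ without increasing $E$. It must then preserve $E$ on $\Lambda$, and so must $\phi^{-1}$. Since $E(i_0)=(i_0-c)^2$ and $E(i_1)=(i_1-c)^2$, it follows that
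\begin{equation}\label{eq:closer}
|\phi^{\pm1}(i_0)-c|\leq i_0-c\qquad\text{and}\qquad|\phi^{\pm1}(i_1)-c|\leq c-i_1.
\end{equation}
Thus the integers $t=\phi(i_0)-\phi(i_1)$ and $t'=\phi^{-1}(i_0)-\phi^{-1}(i_1)$ have absolute value at most $q$. Modulo $p$ they equal $\alpha q$ and $\alpha^{-1}q$, so $tt'\equiv q^2 \pmod p$. As $p>2q^2$, we get $tt'=q^2$, and therefore $t=\pm q$.

Now \eqref{eq:closer} leaves two possibilities. If $t=q$, then $\phi$ fixes $i_0$ and $i_1$. If $t=-q$, then $\phi$ agrees at both points with the conjugation $i\mapsto 2c-i\equiv q-1-i$. Since $i_0-i_1=q$ is a unit modulo $p$, these two values determine the affine map $\phi$.
\end{proof}

Conjugation preserves $HF^+$. So whenever the lemma applies, we may assume that the two labellings are equal.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Suppose for a contradiction that $g(K')>g$, and put $\ell=g(K')-1\geq g$.

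First let $p/q\geq4g+7$. The surgery is an $L$-space, so $K'$ is an $L$-space knot and $R_\ell(K')=0$. By Lemma~\ref{lem:labels} and \eqref{eq:NW} with $i=gq$, we have $V_g(K')=V_g(K)=0$. Hence $V_\ell(K')=0$, contrary to Proposition~\ref{prop:facts}(ii).

Now let $p/q<1-2g$. Pass to the mirrors $J=\overline K$ and $J'=\overline{K'}$, and replace $p$ by $-p$. Then $Y\cong S^3_{p/q}(J)\cong S^3_{p/q}(J')$ with $p>(2g-1)q$. Since $V_0(J)=0$, Lemma~\ref{lem:labels} applies, and \eqref{eq:NW} with $i=0$ gives $V_0(J')=0$. We can therefore compute $M_i=\hfred(Y,i)$ from either knot by Lemma~\ref{lem:cone}. For $k\in\Z$, let the \emph{block} $I_k$ be the image of $\{kq,\dots,kq+q-1\}$ in the circle $\Zp$.

Consider $J$ first. The blocks $I_j$ with $|j|<g$ are disjoint, and their union is an arc $I$ which is not the whole circle. The corresponding positions $n$ lie in $[-p,p)$, where $\sigma(n)=0$. By Proposition~\ref{prop:facts}(iv), $M_i=0$ for $i\notin I$. On each of these blocks $I_j$, the graded module $M_i\cong R_j(J)$ is non-zero, indecomposable and independent of $i$.

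Now consider $J'$. By indecomposability, exactly one summand in Lemma~\ref{lem:cone} is non-zero for each $i\in I$, and none is non-zero for $i\notin I$. So the blocks $I_k$ with $R_k(J')\neq0$ partition $I$. A proper arc has at most one partition into arcs of length $q$, so each of these blocks is an $I_j$ with $|j|<g$.

Proposition~\ref{prop:facts}(ii) gives $R_\ell(J')\neq0$, so $I_\ell=I_j$ for some $|j|<g$. Then $\ell\equiv j\pmod p$ and $\ell>j$, whence $\ell\geq p-g+1>p/q$. Let $n$ increase from $\ell q$ to $\ell q+q-1$. No term in \eqref{eq:shift} decreases. The first term increases from $\ell-\lceil p/q\rceil$ to $\ell-\lfloor p/q\rfloor$, and this increase is strict because $p/q\notin\Z$. Hence $M_{\ell q}$ and $M_{\ell q+q-1}$ are different shifts of the non-zero finite-dimensional module $R_\ell(J')$. This is impossible, since $M_i$ is constant on $I_j$.
\end{proof}

\section{Surgeries on torus knots}
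Throughout this section $q\geq2$, so in particular $p\neq0$. We begin by recalling three classical results.

The first describes surgeries on torus knots \cite{Moser}. Let $a$ and $b$ be coprime integers of either sign with $|a|,|b|\geq2$, and put $m=p-qab$, which is non-zero. Then $S^3_{p/q}(T_{a,b})$ is Seifert fibred over $S^2$ with unnormalized invariants
\begin{equation}\label{eq:seifert}
\frac{a'}{a},\quad\frac{b'}{b},\quad\frac qm,\qquad\text{where $a'b+ab'=1$.}
\end{equation}
Their sum, which is the Euler number up to a sign convention, equals $p/(abm)$. The manifold is not hyperbolic and contains no incompressible torus. It is a lens space exactly when $|m|=1$. When $|m|\geq2$, the oriented manifold determines both the sum and the unordered triple \eqref{eq:seifert} modulo $1$ \cite{Orlik}. In particular it determines the multiset $\{|a|,|b|,|m|\}$ of orders of the exceptional fibres.

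The second concerns the $(w,z)$-cable $K$ of a non-trivial knot $C$, where $w\geq2$ is the winding number and $\gcd(w,z)=1$. Gordon \cite[Section~7]{Gordon} showed that if $S^3_{p/q}(K)$ contains no incompressible torus, then
\begin{equation}\label{eq:gordon}
p=qwz+\delta\ \text{ with }\ \delta=\pm1,\qquad\text{and}\qquad S^3_{p/q}(K)\cong S^3_{p/(qw^2)}(C).
\end{equation}
The usual formulas for satellites give $g(K)\geq g(C)$ and $\Delta_K(t)=\Delta_C(t^w)\Delta_{T_{w,z}}(t)$. Here Alexander polynomials are symmetric and take the value $1$ at $t=1$.

The third is the surgery formula $\lambda(S^3_{p/q}(K))=\lambda(S^3_{p/q}(U))+\frac q{2p}\Delta_K''(1)$ for the Casson--Walker invariant \cite{BL,Walker}. It shows that if $S^3_{p/q}(K)\cong S^3_{p/q}(T_{r,s})$, then
\begin{equation}\label{eq:casson}
\Delta''_K(1)=\Delta''_{T_{r,s}}(1)=\frac{(r^2-1)(s^2-1)}{12}.
\end{equation}

\begin{prop}\label{prop:cable}
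Let $s>r>1$ and $q\geq2$. If $K$ is a non-trivial cable of a non-trivial torus knot and $S^3_{p/q}(K)\cong S^3_{p/q}(T_{r,s})$, then \eqref{eq:exception} holds.
\end{prop}

\begin{proof}
Let $K$ be the $(w,z)$-cable of $T_{a,b}$, so that \eqref{eq:gordon} applies. Put
\[n=p-qrs,\qquad m=p-qw^2ab=qw(z-wab)+\delta.\]
Since $z\neq wab$, we have $|m|\geq3$. The surgery is therefore not a lens space, and $\{r,s,|n|\}=\{|a|,|b|,|m|\}$ as multisets. In particular the pairs $\{r,s\}$ and $\{|a|,|b|\}$ share an element. We set aside the convention $s>r$ until the end of the proof, and so we may assume that $a=r$.

As $\Delta_K''(1)\geq w^2\Delta''_{T_{r,b}}(1)$, equation \eqref{eq:casson} gives $s>|b|$. Hence $|m|=s$ and $|n|=|b|$. Comparing Euler numbers gives $sn=bm$, so $m=\varepsilon s$ and $n=\varepsilon b$ for a single sign $\varepsilon$. Thus $p=qrs+\varepsilon b=qw^2rb+\varepsilon s$, which rearranges to
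\[s(qr-\varepsilon)=b(qw^2r-\varepsilon).\]
It follows that $b>0$. The orders $r$, $s$ and $b$ are distinct, so the two invariants of the fibre of order $b$ agree modulo $1$. These are $\varepsilon q/b$ and $b'/b$, where $rb'\equiv1\pmod b$. Hence $b$ divides $qr-\varepsilon$, and there is an integer $k>0$ with
\begin{equation}\label{eq:k}
kb=qr-\varepsilon,\qquad ks=qw^2r-\varepsilon,\qquad kp=(qwr)^2-1.
\end{equation}
The first two equations show that $w^2-1=kl$ for some integer $l>0$. The third shows that $k\equiv-\delta\pmod{qw}$, and consequently $l\equiv\delta\pmod w$.

If $\delta=-1$, then $l\geq w-1$. So $k\leq w+1<qw+1$, which forces $k=1$. The last equation in \eqref{eq:k} then gives $z=qwr^2$, contrary to $\gcd(w,z)=1$.

Hence $\delta=1$. Now $k\geq qw-1>w-1$, so $l<w+1$, which forces $l=1$ and $k=w^2-1$. The last equation in \eqref{eq:k} becomes
\[(w^2-1)\,qz=w\,(q^2r^2-1).\]
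Here $q$ is coprime to $q^2r^2-1$, and $w$ is coprime to $(w^2-1)z$. Each of $q$ and $w$ therefore divides the other, so $w=q$. Substituting in \eqref{eq:k} yields
\[b=\frac{qr-\varepsilon}{q^2-1},\qquad s=\frac{rq^3-\varepsilon}{q^2-1}=qr+b,\qquad p=\frac{r^2q^4-1}{q^2-1}.\]
In particular $s>r$, so $r$ and $s$ were not interchanged. Since $r(q^2-q-1)>1$ we have $b<r$, and so $q=\lfloor s/r\rfloor$. Finally, $b\geq2$ gives $qr\geq2q^2-3>q^2$, and so $r>q$.
\end{proof}

\begin{lem}\label{lem:torus}
Let $s>r>1$ and $q\geq 2$, and assume that $|p-qrs|\geq2$ or $q\geq3$. If $K$ is a torus knot or the unknot and $S^3_{p/q}(K)\cong S^3_{p/q}(T_{r,s})$, then $K=T_{r,s}$.
\end{lem}

\begin{proof}
By \eqref{eq:casson}, $K=T_{a,b}$ with $a,|b|\geq2$ and
\begin{equation}\label{eq:cassontorus}
(a^2-1)(b^2-1)=(r^2-1)(s^2-1).
\end{equation}
Put $n=p-qrs$ and $m=p-qab$.

If $|n|\geq2$, then $\{r,s,|n|\}=\{a,|b|,|m|\}$ as multisets. The pairs $\{r,s\}$ and $\{a,|b|\}$ share an element, so they coincide by \eqref{eq:cassontorus}, and $|m|=|n|$. Then $b>0$, since otherwise $|p+qrs|=|p-qrs|$ and $p=0$.

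If $|n|=1$, then $|m|=1$ and $q\geq3$. From $q(rs-ab)=m-n$ we get $ab=rs$. Then \eqref{eq:cassontorus} gives $a^2+b^2=r^2+s^2$, and so $\{a,b\}=\{r,s\}$.
\end{proof}

The last ingredient is a pair of known bounds on exceptional surgeries.

\begin{prop}[\cite{LM}, {\cite[Lemma~2.2]{NZ}}]\label{prop:hyp}
If $C$ is a hyperbolic knot and $S^3_{p/q}(C)$ is not hyperbolic, then $q\leq8$ and $|p|<\frac{43}4(2g(C)-1)$.
\end{prop}

The first bound is Lackenby and Meyerhoff's bound on the distance between exceptional slopes, applied to $p/q$ and the meridian. For the second, the maximal cusp torus has area at least $3.35$ \cite{CM}. On this torus the slope $p/q$ has length at most $6$, and the longitude has length at most $6(2g(C)-1)$ \cite{Agol,Lackenby}. Hence $3.35\,|p|\leq36(2g(C)-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Y=S^3_{p/q}(T_{r,s})$ and $g=g(T_{r,s})$, so that $2g-1=rs-r-s$. Suppose first that $q\leq8$. Then (i) or (ii) holds, and so $|p|\geq32q>2q^2$. In case (i) we have $p/q\leq-\frac{43}{32}(2g-1)<1-2g$, and in case (ii) we have $p/q\geq4g+32$. Theorem~\ref{thm:genus} therefore gives $g(K)\leq g$. So in all cases,
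\begin{equation}\label{eq:either}
q\geq9\qquad\text{or}\qquad|p|\geq\tfrac{43}4(2g(K)-1).
\end{equation}

Suppose that $K$ is not a satellite. By \eqref{eq:either} and Proposition~\ref{prop:hyp} it is not hyperbolic, so it is a torus knot or the unknot \cite{Thurston}. If $q=2$, then either $p<0$ or $p/q\geq4g+32\geq rs+30$, because $4g+2-rs=(r-2)(s-2)\geq 0$. So Lemma~\ref{lem:torus} applies for every $q$, and $K=T_{r,s}$.

Suppose instead that $K$ is a satellite. Choose an essential torus in its exterior whose companion knot $C$ is not a satellite. This torus compresses in $S^3$ and in $Y$, and these two fillings are at distance $q\geq2$. An essential torus that compresses in two fillings at distance at least two cobounds a cable space with the boundary \cite[Theorem~2.0.1]{CGLS}. Thus $K$ is a cable of $C$, and $Y\cong S^3_{p/(qw^2)}(C)$ by \eqref{eq:gordon}. Since $qw^2\geq q$ and $g(C)\leq g(K)$, \eqref{eq:either} and Proposition~\ref{prop:hyp} show that $C$ is not hyperbolic. Hence $C$ is a torus knot, and Proposition~\ref{prop:cable} gives \eqref{eq:exception}.
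\end{proof}

\end{document}
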